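\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ku}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Vc}{\operatorname{Vec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FPdim}{\operatorname{FPdim}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Irreducible reflection fusion categories]{A short proof of the classification of irreducible reflection fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

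\begin{abstract}
We give a short proof of the theorem of Etingof and Galindo that, with few exceptions, an irreducible orthogonal reflection group over $\F_p$ comes from a unique reflection fusion category up to twisting. The proof needs no prior computation of the cohomology of symmetric or orthogonal groups. It also corrects the list of exceptions, leaving only two groups over $\F_3$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the classification of \emph{irreducible reflection fusion categories} due to Etingof and Galindo \cite{EG}. Such a category is a $G$-crossed extension of the pointed braided category attached to a quadratic space $V$ over $\F_p$ ($p$ odd), where $G\subset O(V)$ is an irreducible reflection group. The main theorem of \cite{EG}, the last theorem of its Section 5, says that every such $G$ occurs, and that the category is unique up to twisting by $H^3(G,\ku^\times)$, except possibly for $O_2(3,p)$ with $p>3$, $O_2(5,3)$, $O_2(7,3)$ and $O_2^-(8,3)$. We prove this with only the last two exceptions (Theorem \ref{thm:main}). The theorem in \cite{EG} also asserts that for $O_2(3,p)$ the categories form a torsor over $\F_p$. That assertion is incorrect: there is exactly one (see Remark \ref{rem:correction}).

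Like \cite{EG}, we start from the extension theory of \cite{ENO} and the list of irreducible reflection groups \cite{ZS,Wa,MS}. Two problems then remain. For existence, an obstruction $O_4\in H^4(G,\ku^\times)$ must vanish. Etingof's appendix to \cite{EG} deduces this from the stable cohomology of finite orthogonal groups, computed by Fiedorowicz and Priddy \cite{FP}. For uniqueness, one needs $H^2(G,V)=0$. In \cite{EG} this is checked type by type, using cohomology computations of Burichenko, K\"usefoglu and Sah.

We replace these inputs by two observations. First, $V^{\oplus4}$ is equivariantly hyperbolic, so the order of $O_4$ divides $4$. This order is known to be odd, and existence follows. Second, in any extension of $G$ by $V$, involutions lifting distinct reflections satisfy the same dihedral relations as the reflections do. This settles all Coxeter groups at once. The other groups to consider have index two in $O(V)$. For them, the same observation and a count of weights split the extension over the unipotent radical of a parabolic subgroup. What is left is a short calculation, mostly for $p=3$.

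Several ideas are borrowed. Working with the full orthogonal group and invoking the divisibility theorem of \cite{ENO} both come from the appendix to \cite{EG}. The multiplicativity of $O_4$, and its vanishing in the presence of an equivariant Lagrangian algebra, can be found in \cite[Sections 3 and 5]{JOY}. The passage to four copies is classical for quadratic forms and is familiar from Zarhin's trick. Weight arguments are standard for groups of Lie type \cite{CPS}, and Lemma \ref{lem:H1} follows the method of Alperin and Gorenstein \cite{AG}. For $p=3$, extensions generated by lifts of reflections also occur in the theory of $3$-transposition groups \cite{CH}.

Sections 2 and 3 collect the results we quote on crossed categories and on reflection groups. Section 4 relates reflection categories to reflection groups. Section 5 treats $H^2(G,V)$ and contains the classification. Existence is proved in the Appendix.

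\section{Preliminaries on crossed categories and group cohomology}

Throughout, $\ku$ is an algebraically closed field of characteristic zero and $p$ is an odd prime. A \emph{quadratic space} is a finite dimensional $\F_p$-space $V$ with a non-degenerate symmetric bilinear form $(\ ,\ )$. We put $Q(v)=(v,v)$ and $n=\dim V$. Fix a primitive $p$-th root of unity $\zeta\in\ku$, and let $\Vc_{(V,Q)}$ be the category of finite dimensional $V$-graded spaces with braiding $\zeta^{(v,w)}$. We identify its simple objects with the elements of $V$.

\subsection{Crossed extensions}\label{sub:ENO}

A \emph{$G$-crossed fusion category} is a faithfully graded fusion category $\cB=\bigoplus_{g\in G}\cB_g$ with a compatible $G$-action and a $G$-braiding $X\otimes Y\to g_*(Y)\otimes X$ for $X\in\cB_g$; see \cite[Section 2]{GNN} for the axioms. We call $\cB$ an \emph{extension along} $\rho:G\to O(V)$ if $\cB_e=\Vc_{(V,Q)}$ and $G$ permutes the simple objects of $\cB_e$ through $\rho$. \emph{Twisting} is the action of $H^3(G,\ku^\times)$ on such extensions in which the associator is multiplied by a $3$-cocycle.

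We use the following facts from \cite[Theorems 5.2, 7.12 and Section 8]{ENO}. The group $\Pic(\Vc_{(V,Q)})$ of invertible module categories is $O(V)$. By a \emph{lifting} of $\rho$ we mean a monoidal functor from $G$ to the categorical Picard group that induces $\rho$. Every extension along $\rho$ determines a lifting.

\begin{itemize}
\item[(E1)] The obstruction to a lifting lies in $H^3(G,V)$. If it vanishes, the equivalence classes of liftings form a torsor over $H^2(G,V)$.
\item[(E2)] A lifting provides module categories $\cB_g$ and products $\cB_g\times\cB_h\to\cB_{gh}$ that admit associators. The pentagon axiom fails by a scalar $4$-cocycle, with class $O_4\in H^4(G,\ku^\times)$. The lifting comes from an extension if and only if $O_4=1$, and this extension is unique up to twisting.
\item[(E3)] The order of $O_4$ divides a power of $\FPdim(\Vc_{(V,Q)})=p^n$ \cite[Theorem 8.16]{ENO}.
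\end{itemize}

\subsection{Group cohomology}

Let $K$ be a finite group and $M$ an $\F_pK$-module. Besides the Lyndon--Hochschild--Serre spectral sequence and the description of $H^2$ by group extensions, we use three standard facts \cite{Br}.

\begin{itemize}
\item[(C1)] Restriction to a subgroup of index prime to $p$ is injective.
\item[(C2)] If $A$ is a normal subgroup of order prime to $p$, then $H^*(K,M)=H^*(K,M^A)$. In particular, $H^*(K,V)=0$ whenever $-\id\in K\subset O(V)$.
\item[(C3)] The restriction of a class to a subgroup is fixed by the normalizer of that subgroup.
\end{itemize}

\section{Reflection groups over $\F_p$}

For $a\in V$ with $Q(a)\ne0$, the \emph{reflection} with root $a$ is $r_a(v)=v-2\frac{(v,a)}{Q(a)}a$. A \emph{reflection group} is a subgroup of $O(V)$ generated by reflections, for example $O(V)$ itself. A quadratic space is determined by its dimension and its discriminant modulo squares. See \cite{Gr} for these and other basic facts.

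\subsection{The groups $G_{n,p}$}\label{sub:G}

Let $\chi:O(V)\to\{\pm1\}$ be the spinor norm, so that $\chi(r_a)$ is the Legendre symbol of $Q(a)$. Let $R(V)\subset\ker\chi$ be generated by the $r_a$ with $Q(a)=1$.

If the discriminant is a square, then $V$ has an orthonormal basis, so $-\id\in R(V)$. If it is a non-square, then $\chi(-\id)=-1$. In this case, for $n\ge3$, we put
\[
G_{n,p}=\ker\chi,\qquad\text{so that}\qquad O(V)=G_{n,p}\times\{\pm\id\}.
\]
Then $R(V)=G_{n,p}$. For $(n,p)\neq(3,3)$ this holds because $R(V)$ properly contains the commutator subgroup $\Omega(V)$, which has index $4$ in $O(V)$ \cite[Section 3.1]{MS}. The case $(3,3)$ is covered by the proof of the next lemma, which records three known coincidences.

\begin{lemma}\label{lem:small}
The groups $G_{3,3}$, $G_{3,5}$, $G_{5,3}$ are the Weyl groups of types $A_3$, $A_4$, $E_6$, with the Coxeter generators acting as reflections.
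\end{lemma}

\begin{proof}
Reduce the root lattices modulo $3,5,3$ respectively, divide by the radicals, and scale the forms so that roots have $Q=1$. The resulting spaces $V$ have dimensions $3,3,5$. The Weyl group embeds in $R(V)$, and its order ($24$, $120$, $51840$) is half that of $O(V)$, so it equals $\ker\chi$. Its center is trivial, so $\chi(-\id)=-1$.
\end{proof}

For odd $n$, the group $G_{n,p}$ is called $O_2(n,p)$ in \cite{EG}. The group $G_{8,3}$ is called $O_i^-(8,3)$ there; the indices $i=1,2$ are interchanged by rescaling $Q$.

\subsection{The list of irreducible groups}

The following is the orthogonal case of the classification in \cite{ZS,Wa}; see also \cite[Theorem 3.1]{MS}.

\begin{theorem}\label{thm:ZS}
An irreducible reflection group $G\subset O(V)$ is of one of two types.
\begin{itemize}
\item[(a)] \emph{Coxeter type:} $G$ is a finite Coxeter group whose Coxeter generators act as reflections. After extension of scalars, $V$ is the reduction mod $p$ of the reflection representation of type
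\[
A_n\ (p\nmid n+1),\ B_n,\ D_n,\ E_6\ (p\ne3),\ E_7,\ E_8,\ F_4,\ H_3,\ H_4,\ I_2(d),
\]
or the $n$-dimensional quotient of the reduction of $A_{n+1}$, where $p\mid n+2$. The types $H_3,H_4$ require $\sqrt5\in\F_p$, and $I_2(d)$ requires $d\mid p\pm1$.
\item[(b)] \emph{Orthogonal type:} $n\ge3$ and, after rescaling $Q$, the group $G$ is $O(V)$ or $R(V)$.
\end{itemize}
\end{theorem}

The references treat $n\ge3$; for $n\le 2$ the group $SO(V)$ is cyclic, so we are in case (a). They also work up to extension of scalars, which is harmless in (b). Indeed, a group of orthogonal type over a finite field $\F$ contains products $r_ar_b$ of trace $n-4+4c^2$ for all $c\in\F$, so $\F=\F_p$. The Noether--Deuring theorem then gives conjugacy over $\F_p$, and Schur's lemma makes the forms proportional.

\section{Reflection fusion categories}

\begin{definition}[\cite{EG}]
A $G$-crossed fusion category $\cB$ with $\cB_e=\Vc_{(V,Q)}$ is a \emph{reflection fusion category} if every invertible object lies in $\cB_e$ and the simple objects of dimensions $1$ and $\sqrt p$ generate $\cB$. It is \emph{irreducible} if the only $G$-invariant fusion subcategories of $\cB_e$ are $\Vc$ and $\cB_e$.
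\end{definition}

The next statement is from \cite[Section 4]{EG}. We include a direct proof.

\begin{proposition}\label{prop:dictionary}
An extension $\cB$ along $\rho:G\to O(V)$ is a reflection fusion category if and only if $\rho$ is injective and its image is a reflection group. It is irreducible if and only if $V$ is an irreducible $G$-module.
\end{proposition}

\begin{proof}
Let $X,Y\in\cB_g$ be simple. Since $0\ne Y\otimes X^*\in\cB_e$, we have $Y\cong w\otimes X$ for some $w\in V$. Likewise $X\otimes X^*=\bigoplus_{w\in S}w$, where $S=\{w: w\otimes X\cong X\}$.

The $G$-braiding gives isomorphisms $v\otimes X\to X\otimes v\to gv\otimes X$, so $(g-1)V\subset S$. If $gv=v$, fix an isomorphism $g_*(v)\cong v$. The composite is then a nonzero scalar $\lambda(X)$ depending only on the isomorphism class of $X$, and the hexagon axioms give $\lambda(w\otimes X)=\zeta^{2(v,w)}\lambda(X)$. Hence $S\subset(V^g)^\perp=(g-1)V$, and
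\[
\FPdim(X)^2=|(g-1)V|.
\]
Thus $X$ is invertible exactly when $\rho(g)=\id$. It has dimension $\sqrt p$ exactly when $\rho(g)-\id$ has rank one, that is, when $\rho(g)$ is a reflection. Since $V$ acts transitively on the simple objects of each component, $\cB_e$ and a set of simple objects generate $\cB$ if and only if the degrees of these objects generate $G$. This proves the first claim. The second holds because fusion subcategories of $\cB_e$ correspond to subspaces of $V$.
\end{proof}

\section{Classification in the irreducible case}

\subsection{Groups of Coxeter type}

\begin{lemma}\label{lem:lift}
Let $K\subset O(V)$, and let $1\to V\to E\to K\to1$ be an extension inducing the given action on $V$. Every reflection in $K$ lifts to an involution in $E$. If involutions $x,y\in E$ lift distinct reflections $r,s$ and $(rs)^k=1$, then $(xy)^k=1$.
\end{lemma}

\begin{proof}
The first claim holds because $|V|$ is odd. The element $(xy)^k$ lies in $V$ and is inverted by both $x$ and $y$. So it lies on the root lines of both $r$ and $s$, and these lines are distinct.
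\end{proof}

\begin{corollary}\label{cor:coxeter}
Let $K\subset O(V)$. Then $H^2(K,V)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is a Coxeter group whose Coxeter generators act as reflections;
\item[(ii)] $K=(\Lambda/p\Lambda)\rtimes\Gamma$, where $\Gamma$ is a simply laced Weyl group with root lattice $\Lambda$, and the reflections $s_\alpha\in\Gamma$ act on $V$ as reflections.
\end{itemize}
\end{corollary}

\begin{proof}
We show that every extension $E$ splits.

(i) Lift the generators to involutions. By Lemma \ref{lem:lift} they satisfy the Coxeter relations.

(ii) The affine Weyl group $\Lambda\rtimes\Gamma$ is a Coxeter group with generators of the form $s_\alpha$ or $t_\alpha s_\alpha$, where $t_\alpha$ is translation by a root. In $K$ the element $t_\alpha s_\alpha$ is conjugate to $s_\alpha$, since $p$ is odd. So the generators map to distinct reflections, and as in (i) the projection to $K$ lifts to a homomorphism $\varphi:\Lambda\rtimes\Gamma\to E$. Applying Lemma \ref{lem:lift} to $\varphi(t_\alpha s_\alpha)$ and $\varphi(s_\alpha)$ gives $\varphi(t_\alpha)^p=1$ for every root $\alpha$. Hence $\varphi$ factors through $K$.
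\end{proof}

\subsection{Groups of orthogonal type}

The following lemma is needed only for $p=3$.

\begin{lemma}\label{lem:H1}
Let $W=\F_3^m$, $m\ge4$, with orthonormal basis $e_1,\dots,e_m$. Let $O(W)$ act on $M=\End(W)/\F_3\id$ by $g\cdot X=\chi(g)gXg^{-1}$, and let $N\subset M$ be a submodule. Then $H^1(O(W),N)$ is zero for $m\ne5,6$ and has dimension at most one for $m=5,6$.
\end{lemma}

\begin{proof}
Let $B=D\rtimes\mathbb S_m$ be the group of signed permutations, where $D$ consists of the sign changes. The character $\chi$ is trivial on $D$ and is the sign on $\mathbb S_m$. Eigenvectors of a $2$-group in $M$ lift to $\End(W)$. Hence $M^D$ consists of the classes of diagonal matrices, and those also fixed by $(12)$ are the multiples of $E_{11}-E_{22}$. In particular,
\begin{equation}\label{eq:two}
\text{$D$ and two disjoint transpositions fix no nonzero vector of $M$.}
\end{equation}
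Let $c:O(W)\to N$ be a cocycle. Expanding $c(ag)=c(g\cdot g^{-1}ag)$ shows that
\begin{equation}\label{eq:norm}
\text{if $c$ vanishes on a subgroup $A$ normalized by $g$, then $c(g)\in M^A$.}
\end{equation}

\emph{If $c$ vanishes on $B$, then $c=0$.} Let $r$ be the reflection with root $e_1+e_2+e_3+e_4$, so $\chi(r)=1$. By \eqref{eq:norm} and $c(r^2)=0$, conjugation by each of $(12)$, $(34)$, $r$ negates $c(r)$. These three reflections have mutually orthogonal roots. In an orthogonal basis containing the roots, a matrix unit is negated by at most two of them. Hence $c(r)=0$.

It remains to see that $B$ and $r$ generate $O(W)$. Since $r$ sends $(1,1,1,-1,\ast)$ to $(0,0,0,1,\ast)$, the group $\langle B,r\rangle$ carries any vector to one with at most three nonzero coordinates. If $Q\neq0$ on this vector, it has at most two, and its reflection lies in $B$. So $\langle B,r\rangle$ contains all reflections.

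After subtracting a coboundary, we may assume that $c$ vanishes on a $2$-subgroup $A$ of our choice.

For $m=4$, take $A=D\rtimes\langle(12)(34),(13)(24)\rangle$. It is normal in $B$ and $M^A=0$, so $c$ vanishes on $B$.

For $m\ge7$, take $A=D\rtimes\langle(12),(34),(56)\rangle$. Each transposition $(i\,m)$ is disjoint from two of these three, so $c$ vanishes on it by \eqref{eq:two} and \eqref{eq:norm}. Again $c$ vanishes on $B$.

For $m=5,6$, take the same $A$, omitting $(56)$ if $m=5$. Then $c$ vanishes on the normalizer of $A$ in $B$, which together with $(45)$ generates $B$. So $c$ is determined by $c((45))$. As $(45)$ normalizes $D\rtimes\langle(12)\rangle$, this value is a multiple of $E_{11}-E_{22}$.
\end{proof}

\begin{proposition}\label{prop:orth}
Let $G=G_{n,p}$. Then $H^2(G,V)=0$, unless $p=3$ and $n\in\{7,8\}$, in which case $\dim H^2(G,V)\le1$.
\end{proposition}

\begin{proof}
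By Lemma \ref{lem:small} and Corollary \ref{cor:coxeter}(i), we may assume that $(n,p)$ is not $(3,3)$, $(3,5)$ or $(5,3)$. Write $V=\F_pu\oplus W\oplus\F_pu'$, where $u,u'$ are isotropic, $(u,u')=1$, and $W=\langle u,u'\rangle^\perp$ has dimension $m=n-2$. Thus $m\ge2$ if $p\le5$, and $m\ne3$ if $p=3$.

Let $P\subset G$ be the stabilizer of the line $\F_pu$. By Witt's theorem and $O(V)=G\times\{\pm\id\}$, its index is the number of isotropic lines, which is $1$ mod $p$. We have $P=U\rtimes L$, where $U\cong W$ consists of the maps
\[
\tau_w:\quad u\mapsto u,\qquad y\mapsto y-(y,w)u\ \ (y\in W),\qquad u'\mapsto u'+w-\tfrac12Q(w)u,
\]
and, with $q=(p-1)/2$,
\[
L=\{t\oplus g\oplus t^{-1}:\ t\in\F_p^\times,\ g\in O(W),\ \chi(g)=t^q\}.
\]
Note that $V^U=\F_pu$. Since $\chi(-\id)=-1$, the elements
\[
h_t=t^q\,(t\oplus\id_W\oplus t^{-1}),\qquad t\in\F_p^\times,
\]
form a central subgroup $T\subset L$. We say that $T$ acts with \emph{weight} $k$ if $h_t$ acts by $t^k$. The weights of $\F_pu$, $W$, $\F_pu'$ are $q+1$, $q$, $q-1$, and $U$ has weight $1$. Hence $H^1(U,\F_p)=U^*$ has weight $-1$, and the weights of $H^2(U,\F_p)=U^*\oplus\bigwedge^2U^*$ are among $-1,-2$. Using the filtration $\F_pu\subset u^\perp\subset V$, we see that
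\begin{equation}\label{eq:weights}
\text{for $j=1,2$, the weights of $H^j(U,V)$ lie in $[\,q-1-j,\ q\,]$.}
\end{equation}

\emph{Step 1. Every $\xi\in H^2(G,V)$ restricts to zero on $U$.}
For $p\ge11$ this follows from (C3), since $H^2(U,V)^T=0$ by \eqref{eq:weights}.

Let $p\le7$. The discriminant of $W$ is minus that of $V$. For $p=3,7$ it is a square, so $W$ has an orthonormal basis. For $p=5$ it is a non-square, as is $3/4$, so $W$ has a basis with Gram matrix
$\left(\begin{smallmatrix}1&-1/2\\-1/2&1\end{smallmatrix}\right)\oplus I_{m-2}$.
The reflections in the basis vectors generate a Weyl group $\Gamma\subset L$ of type $A_1^m$ or $A_2\times A_1^{m-2}$, and $U\cong\Lambda/p\Lambda$ as a $\Gamma$-module. By Corollary \ref{cor:coxeter}(ii), $\xi$ vanishes on $U\rtimes\Gamma$.

\smallskip
\emph{Step 2. The space $H^2(G,V)$ embeds in $H^1(L,N)$, where $N=H^1(U,V)^T$.}
The Lyndon--Hochschild--Serre spectral sequence and (C2) give an exact sequence
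\[
H^2(L,\F_pu)\to\ker\bigl(H^2(P,V)\to H^2(U,V)\bigr)\to H^1(L,N).
\]
By (C1) and Step 1, $H^2(G,V)$ embeds in the middle term. Suppose $\xi|_P$ is the image of $\eta\in H^2(L,\F_pu)$. It suffices to show that $\eta=0$. For $p\ge5$ this follows from (C2), because $0<q+1<p-1$.

For $p=3$, the group $L$ acts on $\langle u,u'\rangle$ by scalars, and
\[
\xi|_L=(\eta,0,0)\in H^2(L,\F_3u)\oplus H^2(L,W)\oplus H^2(L,\F_3u').
\]
The reflection $r_{u-u'}$ lies in $G$, since $Q(u-u')=-2=1$. It centralizes $L$ and interchanges $u$ and $u'$, so it interchanges the outer summands. It fixes $\xi|_L$ by (C3). Hence $\eta=0$.

\smallskip
\emph{Step 3. The module $N$.}
For $p\ge7$ we have $N=0$ by \eqref{eq:weights}. Let $p\le5$. Since $H^1(U,\F_pu)$ has weight $q$, it has no $T$-invariants, so $N$ embeds in $H^1(U,V/\F_pu)^T$.

In $V/\F_pu$ we have $(\tau_w-1)v=(v,u)w$. Let $c:U\to V/\F_pu$ be a cocycle and put $f(w)=(c(\tau_w),u)$. The identity $c(\tau_w\tau_y)=c(\tau_y\tau_w)$ reads $f(y)w=f(w)y$, so $f=0$ because $m\ge2$. Thus the cocycles are the homomorphisms $U\to W$, and the coboundaries are the multiples of $\iota:\tau_w\mapsto w$. Therefore
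\[
H^1(U,V/\F_pu)=\Hom(U,W)/\F_p\iota,
\]
which has weight $q-1$. For $p=5$ we get $N=0$.

For $p=3$, identify $O(W)$ with $L$ by $g\mapsto\chi(g)\oplus g\oplus\chi(g)$. This element conjugates $\tau_w$ to $\tau_{\chi(g)gw}$, so $\Hom(U,W)/\F_3\iota$ is the module $M$ of Lemma \ref{lem:H1}. That lemma finishes the proof for $m\ge4$. For $m=2$ the group $L$ has order $8$, so $H^1(L,N)=0$.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. Every irreducible reflection group $G\subset O(V)$ over $\F_p$ comes from an irreducible reflection fusion category with trivial component $\Vc_{(V,Q)}$. This category is unique up to twisting, except possibly for $G_{7,3}=O_2(7,3)$ and $G_{8,3}=O^-_i(8,3)$, where there are at most three. Every irreducible reflection fusion category arises in this way from one of the groups in Theorem \ref{thm:ZS}.
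\end{theorem}

\begin{proof}
By Proposition \ref{prop:dictionary}, the irreducible reflection fusion categories are the extensions along inclusions $G\subset O(V)$ of irreducible reflection groups. Such an extension exists by Theorem \ref{thm:existence}. By (E1) and (E2), there are at most $|H^2(G,V)|$ of them up to twisting.

If $G$ is of Coxeter type, then $H^2(G,V)=0$ by Corollary \ref{cor:coxeter}(i). If $-\id\in G$, the same holds by (C2). Otherwise, by Theorem \ref{thm:ZS} and Subsection \ref{sub:G}, we have $G=G_{n,p}$ after rescaling $Q$. Rescaling does not change $H^2(G,V)$, so Proposition \ref{prop:orth} applies.
\end{proof}

\begin{remark}\label{rem:correction}
For $G=O_2(3,p)$ with $p>3$, the space $H^2(G,V)$ is identified in \cite{EG} with $H^2(\Omega(V),V)=\F_p$. It is in fact the subspace of $G/\Omega(V)$-invariants, which is zero. Here is a direct check. The Sylow subgroup $U$ is cyclic, so $H^2(U,V)$ is a quotient of $H^2(U,V^U)$. The latter has weight $-1+(q+1)=q$, so $h_t$ acts on it by $-1$ when $t$ is a non-square. Now apply (C1) and (C3).
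\end{remark}

\begin{remark}
The theorem in \cite{EG} includes a table of the spaces $H^2(G,V)$, which should be corrected as follows.

\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
$G$ & $O_2(3,p)$, $p>3$ & $O_2(5,3)$ & $O_2(7,3)$ & $O_2^-(8,3)$\\
\hline
listed in \cite{EG} & $\F_p$ & $\F_3$ & $\F_3$ & $\F_3^2$\\
\hline
$H^2(G,V)$ & $0$ & $0$ & $\F_3$ & $\F_3$\\
\hline
\end{tabular}
\end{center}

\noindent
The upper bounds are Proposition \ref{prop:orth}. The two lower bounds, which we have not used, follow from the known fact that $H^2(\Omega^-(8,3),V)\ne0$ \cite{Ku}. Indeed, $-\id$ acts on this space by $-1$, so reflections of the two classes act by opposite involutions. Hence the space is $H^2(O_1^-(8,3),V)\oplus H^2(O_2^-(8,3),V)$, and the summands are isomorphic.

Finally, restriction and orthogonal projection take a nonzero class for $G_{8,3}$ to a class for $G_{7,3}$. On the cocycles of Lemma \ref{lem:H1}, this operation takes the upper left $5\times5$ block. The resulting cocycle vanishes on $A$ but not on $(45)$, so it is not a coboundary, by \eqref{eq:two}.
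\end{remark}

\section{Appendix: Existence of crossed extensions}

The following theorem is due to Etingof \cite[Appendix]{EG}. The proof below avoids stable cohomology.

\begin{theorem}\label{thm:existence}
For every subgroup $G\subset O(V)$ there is an extension along the inclusion.
\end{theorem}

\begin{proof}
It suffices to treat $G=O(V)$, since we can then keep only the components indexed by a subgroup. By (C2) applied to $\{\pm\id\}$, we have
\[
H^*(G,V)=H^*(G,V^{\oplus4})=0.
\]
So by (E1) the identity map of $G$ has a lifting. Let $\nu\in H^4(G,\ku^\times)$ be its obstruction. Take the fourth Deligne tensor powers of its module categories, products and associators. This gives a lifting of the diagonal map $\rho:G\to O(V^{\oplus4})$ whose pentagon fails by $\nu^4$. By (E1), it is the only lifting of $\rho$.

We now exhibit an extension along $\rho$. The sum of four squares on $\F_p^4$ has the same discriminant as the sum of two hyperbolic planes, so $\F_p^4=X\oplus X'$ with $X,X'$ totally isotropic. Put $A=V\otimes X$. Then
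\[
V^{\oplus4}=V\otimes\F_p^4\cong A\oplus A^*,\qquad Q(a,f)=f(a),
\]
as quadratic spaces with a $G$-action. The corresponding braided category is the Drinfeld center $\mathcal Z(\Vc_A)$.

Consider the $(A\rtimes G)$-graded vector spaces that are equivariant under conjugation by $A$. They form the center of $\Vc_{A\rtimes G}$ relative to $\Vc_A$, which is a $G$-crossed fusion category \cite[Theorem 3.3]{GNN}. Here $G$ acts by conjugation. The trivial component is $\mathcal Z(\Vc_A)$, and $g$ sends its simple object $(a,f)$ to $(ga,f\circ g^{-1})$. So this is an extension along $\rho$.

By (E2) we get $\nu^4=1$. By (E3) the order of $\nu$ is odd. Hence $\nu=1$, and (E2) gives the required extension.
\end{proof}

\end{document}
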